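\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}

\begin{document}

\title{Coloring Graphs with a Forbidden Class of Cycle Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Tuza [1992] and of Chen, Ma, and Zang [2015], forbidding one
congruence class of cycle lengths modulo $r$ bounds the chromatic number by
$r+1$.  We determine the best bound exactly for all but $O(\log r)$ of the
classes: if $C\log r\le\ell\le r+2$, where $C$ is an absolute constant, then
every graph with no cycle of length congruent to $\ell$ modulo $r$ is
$(\ell-1)$-colorable.  The graph $K_{\ell-1}$ attains this bound, and the
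threshold $C\log r$ is optimal up to a factor of order $\log\log r$.

More strongly, we prove that every graph with chromatic number at least $\ell$
has a cycle of length exactly $\ell$ or has cycles of $2^{\Omega(\ell)}$
consecutive lengths.  In particular, an $n$-vertex graph with no $\ell$-cycle
is $(\ell-1)$-colorable when $\ell\ge C\log n$.
\end{abstract}

\section{Introduction}

A graph that needs many colors has cycles of many lengths, and these lengths
meet prescribed congruence classes.  Tuza~\cite{Tuz} found in every
non-$k$-colorable graph a cycle of length $1$ modulo $k$.  Chen, Ma, and
Zang~\cite{CMZ} obtained every class other than $2$ modulo $k$; for that class,
Diwan, Kenkre, and Vishwanathan~\cite{DKV} had shown that one more color
suffices.  Gao, Huo, Liu, and Ma~\cite{GHLM} found cycles of $k-1$ consecutive
lengths.  Moore and West~\cite{MW} used Kempe chains to count cycles of lengths
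$0$ and $1$ modulo $r$ for $r\le k$, and Choi and Sieniawski~\cite{CS} recently
showed that $K_{k+1}$ has the fewest cycles of length $0$ modulo $k$.

In all these results the modulus is at most the number of colors.  When the
modulus is larger, $K_{k+1}$ misses many classes.  Must every non-$k$-colorable
graph still meet the classes that $K_{k+1}$ meets?  Following Sudakov and
Verstra\"ete~\cite{SV}, let $\chi_r(\ell)$ be the largest chromatic number of a
graph with no cycle of length congruent to $\ell$ modulo $r$.  We name each
class by its least possible cycle length, so $3\le\ell\le r+2$.  The graph
$K_{\ell-1}$ gives $\chi_r(\ell)\ge\ell-1$, and we are asking when equality
holds.

The results above give $\chi_r(\ell)\le r$ for $\ell\le r+1$ and
$\chi_r(r+2)\le r+1$.  This settles $\ell\in\{r+1,r+2\}$, and we know of no
other class that has been determined for large $r$.  Kostochka, Sudakov, and
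Verstra\"ete~\cite{KSV} gave bounds sublinear in $r$ for fixed $\ell$.  For
even $\ell\ge\log r$, a bound on average degree in~\cite{SV} gives
$\chi_r(\ell)=O(\ell)$.  Degree bounds cannot do this for odd $\ell$, because of
complete bipartite graphs.

We determine $\chi_r(\ell)$ for almost every class by proving a dichotomy.
Logarithms are to the base $2$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for every $\ell\ge3$, every graph
with chromatic number at least $\ell$ contains a cycle of length $\ell$ or
cycles of $\lfloor2^{c\ell}\rfloor$ consecutive lengths.
\end{theorem}

Since $r$ consecutive lengths meet every class modulo $r$, the next statement
follows at once.

\begin{corollary}\label{mod}
If $r\ge2$ and $\max\{3,c^{-1}\log r\}\le\ell\le r+2$, then
$\chi_r(\ell)=\ell-1$.
\end{corollary}

Tuza's theorem obtains a $k$-coloring by forbidding the lengths
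$k+1,2k+1,3k+1,\ldots$.  Theorem~\ref{main} allows the difference of this
progression to be exponential in $k$, with no extra color.  It also has a
consequence that mentions only one length.

\begin{corollary}\label{ramsey}
A graph with at most $2^{c\ell}$ vertices and no $\ell$-cycle is
$(\ell-1)$-colorable.
\end{corollary}

Taking a largest color class gives the Ramsey number
$R(C_\ell,K_n)=(\ell-1)(n-1)+1$ when $\ell$ exceeds a constant times $\log n$.
Keevash, Long, and Skokan~\cite{KLS} proved this formula when $\ell$ exceeds a
constant times $\log n/\log\log n$, settling the large cases of a conjecture of
Erd\H{o}s, Faudree, Rousseau, and Schelp.  In a slightly smaller range,
Corollary~\ref{ramsey} replaces their independent set with a coloring.

\bigskip
The formula in Corollary~\ref{mod} fails for small $\ell$, by the construction
of Erd\H{o}s~\cite{Erd}.  Take a random graph with $n=\ell^{5\ell}$ vertices and
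edge probability $\ell^4/n$.  The expected number of cycles of length at most
$\ell$ is at most $n/27$, and an independent set of size at least $n/(2\ell)$
occurs with probability at most $(2/{\rm e})^n$.  Deleting a vertex from each of
these cycles can thus leave a graph whose girth and chromatic number both exceed
$\ell$.  Hence $\chi_r(\ell)>\ell$ whenever $\ell^{5\ell}\le r$.  The threshold
in Corollary~\ref{mod} is therefore optimal up to a factor of order
$\log\log r$.  We do not close this gap, and we make no effort to optimize $c$.

\begin{question}
Does Theorem~\ref{main} hold with $\ell^{c\ell}$ in place of $2^{c\ell}$?
\end{question}

\bigskip
The proof colors a graph that has neither outcome of Theorem~\ref{main}.  In
Section~\ref{odd} we spend a few colors so that every remaining edge lies on a
short odd cycle, which lets us control parity.  In Section~\ref{approx} we show
that $0.95\ell$ colors suffice unless there is a nearly complete subgraph with
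almost $\ell$ vertices.  In Section~\ref{exact} we extend the coloring to such
subgraphs.

Several ideas come from earlier work.  The reduction to nearly complete
subgraphs follows the plan of~\cite{KLS}.  Closing cycles through a search tree
goes back to Bondy and Simonovits~\cite{BS}, and chaining pieces of adjustable
length is central to the work of Liu and Montgomery~\cite{LM}.  Other sources
are named where they are used.

Graphs are finite and simple.  A {\it $t$-run} is a set of cycles of $t$
consecutive lengths.  The {\it density} of a graph is its number of edges
divided by its number of vertices.  Density at least $d$ yields a subgraph with
minimum degree at least $d$, and a bipartite subgraph with minimum degree at
least $d/2$.  We use the following known results, in which $n$ is the number of
vertices and $\delta$ is the minimum degree.
\begin{itemize}
\item (Mader~\cite{Mad}) Density at least $2k$ forces a $k$-connected subgraph.
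\item (Nguyen~\cite{Ngu}) If $\chi(G)\ge7$, then $G$ has a $3$-connected
subgraph with chromatic number at least $\chi(G)-2$.
\item (Bondy and Locke~\cite{BL}) A $3$-connected graph with circumference $s$
has no path longer than $5s/2$.
\item (Dirac~\cite{Dir}) A connected graph has a path with $\min\{n,2\delta+1\}$
vertices.
\item (Williamson~\cite{Wil}) If $\delta\ge n/2+1$, then any two vertices are
joined by paths of all lengths from $2$ to $n-1$.
\item (P\'osa~\cite{Pos}) If $n\ge3$ and $\delta\ge(n+e)/2$, then every matching
with $e$ edges lies in a spanning cycle.
\end{itemize}
We also use the elementary bound $3n/\delta$ on the diameter of a connected
graph.

\section{Short Odd Cycles}\label{odd}

We begin with three lemmas on search trees.  The first is due to Kostochka,
Sudakov, and Verstra\"ete~\cite{KSV}, and the others are variants of standard
arguments.

\begin{lemma}\label{level}
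If $G$ has no $t$-run, then $G$ has a subgraph with chromatic number at least
$\chi(G)/4$ and no cycle of length at least $t$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected and $\chi(G)\ge5$.  Some level of a
breadth-first search tree contains a connected subgraph $H$ with
$\chi(H)\ge\chi(G)/2$.  Let the lowest common ancestor of $V(H)$ be $j$ levels
above $H$.  Its branches split $V(H)$ into nonempty sets $A$ and $B$ such that
every tree path from $A$ to $B$ has length $2j$.  We may assume
$\chi(H[A])\ge\chi(G)/4$.  If $H[A]$ has a cycle of length at least $t$, then
follow a shortest path in $H$ from $B$ to the cycle and continue around it.
This path has length at least $t$ and only its first vertex in $B$.  Closing its
initial segments through the tree gives cycles of lengths $2j+1,\ldots,2j+t$.
\end{proof}

\begin{lemma}\label{dfs}
Let $s\ge2$ be an integer.  A graph with minimum degree at least $d$ and no
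cycle longer than $s$ has a subgraph with at most $4s$ vertices and density at
least $d/4$.
\end{lemma}
\begin{proof}
We may assume that the graph is connected and has more than $s$ vertices.  In a
depth-first search tree, let $v$ be a lowest vertex with at least $s$ proper
descendants.  Some union $S$ of subtrees rooted at children of $v$ satisfies
$s\le|S|<2s$.  The neighbors of $S$ outside $S$ are among the first $s$ vertices
of the path from $v$ to the root.  Thus $S$ and its neighbors form a set of at
most $2|S|$ vertices that spans at least $d|S|/2$ edges.
\end{proof}

\begin{lemma}\label{fan}
Let $H$ be an $n$-vertex bipartite graph with minimum degree at least $8d$,
where $d\ge2$, and let $L_i$ be the set of vertices at distance $i$ from a
vertex $x$.  For some $j\le\log n$, the graph $H[L_j\cup L_{j+1}]$ has a
subgraph $D$ with minimum degree at least $d$.  Moreover, if $w\in V(D)\cap L_i$
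and $2s+1\le d$, then $H$ has $x,w$-paths of lengths $i,i+2,\ldots,i+2s$ whose
union has at most $(s+1)(j+2)$ vertices.
\end{lemma}
\begin{proof}
Let $B_a=L_0\cup\cdots\cup L_a$, and choose the least $a$ with
$|B_{a+1}|\le2|B_a|$.  Now $a\le\log n$, and $B_{a+1}$ spans at least
$4d|B_a|\ge2d|B_{a+1}|$ edges.  Hence $H[L_j\cup L_{j+1}]$ has density at least
$d$ for some $j\le a$, which yields $D$.  Greedily choose a path in $D$ that
starts at $w$, has length $2s$ or $2s+1$, and has $s+1$ vertices in $L_j$.  Go
from $x$ to any one of these by a shortest path, and then follow the chosen path
back to $w$.
\end{proof}

We next color graphs without short odd cycles.  Repeatedly deleting a longest
cycle from a $3$-connected subgraph, as in~\cite{KSV}, would give $O(\log^2s)$
in the next theorem.  We save a logarithm by reusing most of the colors on the
deleted cycle.

\begin{theorem}\label{girth}
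Let $s\ge2$ be an integer.  If $G$ has no cycle longer than $s$ and no odd cycle
of length at most $2\log s+1$, then $\chi(G)\le200\log s$.
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{small}
\text{every subgraph with $n\le s$ vertices has chromatic number at most
$2(\log n+1)$.}
\end{equation}
In such a subgraph, grow a ball until the next step would at most double its
size.  The radius is at most $\log n$, so the ball induces a bipartite graph.
Delete the ball and its neighbors, and repeat.  The balls together induce a
bipartite graph on at least half of the vertices.  Iterating on the other
vertices proves~\eqref{small}.

We now use induction on $s$.  We may assume $\chi(G)\ge7$, so $G$ has a
$3$-connected subgraph $H$ with $\chi(H)\ge\chi(G)-2$.  Reducing $s$ if
necessary, let $C$ be a longest cycle in $H$, of length $s$.  It suffices to
color $H$ with $\lfloor200\log s\rfloor-2$ colors.

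Any cycle $C'$ in $H-V(C)$ is joined to $C$ by three disjoint paths.  For each
two of them, form a cycle using the arcs of $C$ and $C'$ that contain the ends
of the third.  These three cycles have average length at least
$\frac23(s+|C'|)$, so $|C'|\le s/2$.

Order the blocks of $H-V(C)$ so that each meets the union of the earlier ones in
at most one vertex.  A block containing a cycle has {\it rank} $j$ if its
circumference lies in $(s/2^{j+1},s/2^j]$; thus $1\le j\le\log s$.  By Menger's
Theorem, any two vertices of such a block are joined within it by a path longer
than $s/2^{j+2}$.  A {\it $j$-pair} consists of two edges from one block of rank
$j$ to $C$.  Let $\cM_j$ be a maximal family of $j$-pairs whose edges are
distinct and together form a matching.  We claim that $|\cM_j|\le2^{16j}$.

Fix a vertex $y$ outside $C$.  From each pair in $\cM_j$ whose block contains
$y$, choose an edge not incident to $y$.  The ends on $C$ of any two chosen
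edges are joined by a path longer than $s/2^{j+2}$ that is internally disjoint
from $C$; it passes through $y$ if the blocks differ.  Since $C$ is a longest
cycle, these ends are more than $s/2^{j+2}$ apart along $C$.  Thus at most
$2^{j+2}$ pairs have blocks containing $y$.  Selecting greedily, latest block
first, we obtain at least $|\cM_j|/2^{j+2}$ pairs with disjoint blocks.  They
yield that many disjoint paths longer than $s/2^{j+2}$, each meeting $C$ exactly
in its ends.

Let $k=10\cdot2^j$, and suppose that there are $k^3$ such paths.  Delete an edge
of $C$ and view their pairs of ends as intervals.  Either $k$ intervals are
pairwise disjoint, or $k^2$ have a common point.  In the second case, the
Erd\H{o}s--Szekeres Theorem gives $k$ intervals whose right ends are monotone in
the order of their left ends.  In either case arcs of $C$ join the $k$ paths
into one path; in the second case we use arcs alternately between right ends and
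between left ends.  This path is longer than $5s/2$, contradicting the theorem
of Bondy and Locke.  Hence $|\cM_j|<2^{j+2}k^3<2^{16j}$.

Let $X_j$ and $Y_j$ be the sets of ends of the edges of $\cM_j$ on and off $C$,
respectively.  Each has size at most $\min\{2^{17j},s\}$.  For $i=0,1,\ldots$,
ending when $2^i\ge\log s$, use~\eqref{small} to color the uncolored vertices of
$X_1\cup\cdots\cup X_{2^i}$ with at most $38\cdot2^i$ new colors.  Color the
rest of $V(C)$ with at most $4\log s$ new colors.  Now $X_j$ has at most $152j$
colors, and $V(C)$ has at most $156\log s$.

Color the blocks in order.  When we reach a block $B$, at most one vertex $y$ of
$B$ is colored.  If $B$ has no cycle, then use colors absent from $C$ and $y$.
Otherwise let $j$ be its rank.  By the maximality of $\cM_j$, the edges between
$V(B)-Y_j$ and $V(C)-X_j$ all contain one vertex $z$.  Let $Y$ be the set of
uncolored vertices of $B$ in $Y_j\cup\{z\}$.  By~\eqref{small}, we can color $Y$
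with at most $37j$ colors absent from $C$ and $y$.  The colored neighbors of the
rest of $B$ lie in $X_j\cup Y\cup\{y,z\}$ and have at most $191j$ colors.  By
the induction hypothesis, the rest of $B$ needs at most $200(\log s-j)$ colors.
Since $200(\log s-j)+191j\le200\log s-3$, enough colors remain.
\end{proof}

The next lemma is the aim of this section.  Its use of cells adapts the argument
that large girth forces dense minors (see Thomassen~\cite{Tho}).

\begin{lemma}\label{partition}
Let $t=2^\lambda$, where $\lambda\ge10$ is an integer.  If $G$ has no $t$-run,
then $V(G)$ has a partition into sets $R$ and $X$ such that
$\chi(G[R])\le800\lambda$ and every edge of $G[X]$ lies on an odd cycle of $G$
of length at most $200\lambda$.
\end{lemma}
\begin{proof}
Call an edge {\it red} if it lies on no odd cycle of $G$ of length at most
$200\lambda$.  Delete vertices one at a time by two rules.  A vertex with no red
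edge in the remaining graph may be moved to $X$.  A vertex on no odd cycle of
length at most $3\lambda$ in the remaining graph may be moved to $R$.  No edge
of $G[X]$ is then red, and $G[R]$ has no odd cycle of length at most $3\lambda$.
Lemma~\ref{level} and Theorem~\ref{girth} give $\chi(G[R])\le800\lambda$.  It
remains to show that the process cannot stop at a nonempty graph $H$.

Suppose that it does.  Call an edge {\it blue} if it lies on an odd cycle of $H$
of length at most $3\lambda$.  Every vertex of $H$ has a red edge and two blue
edges in $H$.  We claim that
\begin{equation}\label{cut}
\text{if $uv$ is red and $vw$ is blue, then every $u,w$-walk of length at most
$100\lambda$ contains $v$.}
\end{equation}
Otherwise $uv$ and $vw$ lie on a cycle of length at most $100\lambda+2$.  Its
union with a shortest odd cycle through $vw$ is $2$-connected and nonbipartite,
with at most $200\lambda$ vertices.  Every edge of a $2$-connected nonbipartite
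graph lies on an odd cycle, so $uv$ is not red.

Consider a walk of length at most $25\lambda$ whose edges are alternately red
and blue.  By~\eqref{cut}, it is a path.  Also, every walk of length at most
$30\lambda$ between its ends contains all its vertices, since~\eqref{cut} would
fail at a missed vertex.

Let $C_1,\ldots,C_n$ be a maximal family of odd cycles in $H$ of length at most
$3\lambda$ whose pairwise distances in $H$ exceed $20\lambda$.  Every vertex is
within distance $23\lambda$ of their union.  Grow a breadth-first search forest
from this union, and let $T_x$ be the tree rooted at $x$.  The {\it cell} of
$C_i$ is the union of $C_i$ and the trees rooted on it.  It contains all
vertices within distance $10\lambda$ of $C_i$ and has diameter at most
$49\lambda$.  We show that each $T_x$ has edges to at least $t^4$ other cells.

Let $x\in V(C_i)$.  A {\it ray} is an alternating walk $v_0,\ldots,v_{24\lambda}$
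in $H$ that starts at $x$ with a red edge.  Prefixing an edge of $C_i$ keeps it
alternating.  Let $P$ be a path of length at most $24\lambda$ from $v_k$ to
$C_i$, meeting $C_i$ only at its last vertex.  If that vertex were not $x$, then
we could continue along $C_i-x$ to the prefixed vertex and miss $x$.  Hence $P$
ends at $x$, and so it contains $v_0,\ldots,v_k$.  Therefore $v_k$ has distance
exactly $k$ from $C_i$, and $v_k\in V(T_x)$ whenever $v_k$ is in the cell of
$C_i$.  Thus each ray leaves this cell after more than $10\lambda$ steps, along
an edge from $T_x$.

There are two choices at each of the steps $2,4,\ldots,8\lambda$, so there are
$t^4$ rays that differ within their first $8\lambda$ steps.  Suppose that two of
them, which agree up to $v_a$ and then differ, enter the same cell on first
leaving the cell of $C_i$.  Follow the first ray from $v_{a+2}$ to that cell,
cross the cell, and return along the second ray to $v_a$.  This walk has length
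at most $97\lambda$.  It misses $v_{a+1}$, because $v_{a+1}$ lies in the cell of
$C_i$ and each ray has only one vertex at distance $a+1$ from $C_i$.  This
contradicts~\eqref{cut}, so the $t^4$ rays enter distinct cells.

Choose $x_i,y_i\in V(C_i)$ that split $C_i$ into arcs whose lengths differ by
$1$.  Make each cell a {\it connector} independently with probability $t^{-2}$.
The cell of $C_i$ is {\it good} if it is not a connector and each of $T_{x_i}$
and $T_{y_i}$ has edges to at least $2t$ connectors.  By Chebyshev's Inequality,
each cell is good with probability at least $1/2$.  Comparing expectations, we
can fix an outcome with more than $t$ times as many good cells as connectors.

Build a simple graph $\Gamma$ on the connectors.  For each good cell in turn,
add a new edge joining a connector adjacent to $T_{x_i}$ and a connector
adjacent to $T_{y_i}$.  If this is ever impossible, then $\Gamma$ already
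contains $K_{t,t}$.  Otherwise $\Gamma$ ends with density greater than $t$.  In
both cases $\Gamma$ has a cycle of length at least $t$.  It yields a cycle in
$H$ that passes through at least $t$ of the cycles $C_i$, entering and leaving
at $x_i$ and $y_i$.  Choosing the arcs independently gives a $t$-run, a
contradiction.
\end{proof}

\section{Approximate Coloring}\label{approx}

Fix a large integer $p$, a large integer $m$, a small $\eta>0$, and a small
$c>0$, in this order, each in terms of the earlier ones.  Let $\ell$ be
sufficiently large, and set
$$
q=\lceil\ell/p\rceil,\quad h=\lfloor\ell/p^3\rfloor,\quad
\kappa=\lfloor\eta\ell\rfloor,\quad \lambda=\lceil c\ell\rceil,\quad
g=200\lambda,\quad t=2^\lambda,\quad b=m^2.
$$
Each term of the list $b,g,\kappa,h,q,\ell$ is much smaller than the next, and
$mh$ is much larger than $\ell$.  Constants in $O(\cdot)$ may depend on $p$,
$m$, and $\eta$.

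A graph is {\it tame} if it has no $\ell$-cycle and no $t$-run.  From now on $G$
is tame.  A {\it near-clique} is a nonempty set of fewer than $\ell$ vertices
inducing a subgraph with minimum degree at least $0.8\ell$.  We prove the
following theorem at the end of this section.

\begin{theorem}\label{stab}
A tame graph with no near-clique has chromatic number at most $0.95\ell$.
\end{theorem}

An odd cycle is {\it short} if its length is at most $g$.  A subgraph of $G$ is
{\it covered} if each of its edges lies on a short odd cycle of $G$.  An
{\it $f$-core} is a covered subgraph $K$ with more than $2f$ vertices, together
with a labeling $\pi\colon V(K)\to\{0,1\}$, that has the following property.
Whenever $|F|\le f$, any two distinct vertices $x$ and $y$ of $K-F$ are joined
in $K-F$ by a path of length $s$ for every integer $s\in[p/2,h]$ with
$s\equiv\pi(x)+\pi(y)\pmod2$.  In particular, $K-F$ has diameter at most $p$.
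A {\it core} is a $q$-core.  A {\it strong core} is a $2q$-core with at most
$\ell/100$ vertices.  Deleting at most $q$ vertices from a strong core leaves a
core.

\begin{lemma}\label{core}
Every covered subgraph with chromatic number at least $\ell/100$ contains a
strong core.
\end{lemma}
\begin{proof}
By Lemma~\ref{level}, it has a subgraph with minimum degree at least $\ell/500$
and no cycle longer than $t$.  By Lemma~\ref{dfs}, it therefore has a bipartite
subgraph with at most $4t$ vertices and minimum degree at least $8d$, where
$d=\ell/32000$.  Lemma~\ref{fan} gives a subgraph $D$ with minimum degree at
least $d$ between levels $L_j$ and $L_{j+1}$ of a breadth-first search tree,
where $j\le\lambda+2$.

Let $uv$ be an edge of $D$ with $u\in L_j$, and let $C$ be a short odd cycle
through it.  Split $V(D)-V(C)$ at random into two sets, inducing subgraphs $D_1$
and $D_2$ of $D$.  By Chernoff's Inequality, a given vertex of $D$ has fewer
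than $d/4$ neighbors in a given part with probability at most
${\rm e}^{-d/30}$, which is less than $1/(8t)$.  Fix a split in which this never
happens.  Let $D'$ be a component of $D_1$ containing a neighbor of $v$.

Suppose that $D'$ has a cycle longer than $\ell$.  There is then a path of
length $\ell-3g$ that starts at $v$, runs through $D'$, and takes one last step
to a vertex $y$ of $D_2$.  Apply Lemma~\ref{fan} to $D_2$ from $y$, with $s=2g$.
The subgraph it supplies has an edge and hence a vertex $w$ in our set $L_j$.
Thus $D_2$ has $y,w$-paths of all lengths of one parity in $[g,3g]$.  Now follow
the original tree from $w$ toward $u$ until it first meets $C$.  The internal
vertices of this tree path are outside $D$, and it does not end at $v$.
Continuing along either arc of $C$ gives $w,v$-paths of both parities, with
length at most $2g$ and no vertex other than $w$ in $D_1\cup D_2$.  The three
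pieces can be chosen to form an $\ell$-cycle, a contradiction.

By Lemma~\ref{dfs}, $D'$ therefore has a subgraph with $n\le4\ell$ vertices and
density at least $d/16$.  By averaging, some $\lfloor n/400\rfloor$ of its
vertices induce density at least $d/8000$, which exceeds $20q$.  Mader's Theorem
yields a $10q$-connected bipartite subgraph $K$ with at most $\ell/100$
vertices.  Let $\pi$ be a proper $2$-coloring of $K$.  Deleting at most $4q$
vertices from $K$ leaves a connected graph with minimum degree at least $6q$,
and hence with diameter at most $p/4$.

Given $F$, $x$, and $y$ with $|F|\le2q$, apply Lemma~\ref{fan} to $K-F-y$ from
$x$, with $s=h$.  We obtain $x,w$-paths of lengths $i,i+2,\ldots,i+2h$ for some
$w$ and some $i\le p/4$.  Their union has at most $(h+1)(p/4+2)\le q$ vertices.
Join $w$ to $y$ by a path of length at most $p/4$ that avoids $F$ and the rest
of this union.  This gives all the required lengths, so $K$ is a strong core.
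\end{proof}

A cycle through many cores can be stretched to many lengths, so cores must be
sparsely joined.  To state this, define a {\it web} to be a nonempty graph
$\Gamma$ with the following structure.  Its nodes are pairwise disjoint cores
and single vertices of $G$; the single vertices may lie in the cores, and no two
of them are adjacent in $\Gamma$.  Each edge of $\Gamma$ is represented by a
path in $G$ of positive length at most $b$ joining its two nodes.  These paths
are disjoint, except that the paths at a single-vertex node share that vertex.
Finally, each core contains at most $q/2$ vertices that are single-vertex nodes
or internal vertices of the paths.

\begin{lemma}\label{web}
Every web has density less than $1000m$.
\end{lemma}
\begin{proof}
Suppose otherwise.  Label each edge by the length of its path plus the values of
$\pi$ on its ends at core nodes, modulo $2$.  Give each node a random bit, and
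keep the edges whose label is the sum of the bits at their nodes.  Some outcome
keeps at least half of the edges.  Thus the web has a bipartite subgraph
$\Gamma'$ with minimum degree at least $250m$ in which every cycle has even
total label.

A cycle of length $n$ in $\Gamma'$ has at least $n/2$ core nodes $K_i$.  In each
$K_i$, join the ends of its two paths by a path $R_i$ with length in $[p/2,p]$,
avoiding the single-vertex nodes and the internal vertices of the paths.  This
produces an even cycle $S$ in $G$ of length at most $(b+p)n$.  Let $C$ be a
short odd cycle through an edge of $R_1$.

Suppose that a cycle $S'$ in $S\cup C$ contains $a$ of the paths $R_i$.  We may
replace each of them within $K_i$ by a longer path of any length up to $h$ with
the same parity, since at most $q/2+g\le q$ vertices of $K_i$ must be avoided.
Hence
\begin{equation}\label{stretch}
\text{$G$ has cycles of all lengths in $[\,|S'|,\,|S'|+ah/2\,]$ with the parity
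of $|S'|$.}
\end{equation}

Suppose first that we can take $n>2t^2$.  The vertices of $C$ cut $S$ into at
least two and at most $g$ arcs.  At most $g$ of the paths $R_i$ have an internal
vertex on $C$, so some arc contains at least $(t^2-g)/g\ge t$ of them.  Closing
this arc along $C$ in both ways gives two cycles whose lengths differ by an odd
number less than $g$.  Applying~\eqref{stretch} to both gives a $t$-run, a
contradiction.

By Lemma~\ref{dfs}, $\Gamma'$ therefore has a subgraph with at most $8t^2$
vertices and minimum degree at least $62m$.  Apply Lemma~\ref{fan} to it, take a
path of length $2m$ in $D$ with both ends in $L_j$, and close the path through a
breadth-first search tree.  This gives a cycle with
$2m\le n\le2m+4\lambda+6$.  Since $c$ is small, $|S|\le\ell/2$.

If $\ell$ is even, then let $S'=S$.  If $\ell$ is odd, then properly $2$-color
$S$.  Since $C$ is odd and shares an edge with $S$, some subpath of $C$ meets
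$S$ only in its ends and has the wrong parity for this coloring.  It forms an
odd cycle with each of the two arcs of $S$.  Let $S'$ be the one containing more
of the paths $R_i$.  In both cases $|S'|\le\ell$, the parities of $|S'|$ and
$\ell$ agree, and $a\ge m/2-1$.  Now~\eqref{stretch} gives an $\ell$-cycle, a
contradiction.
\end{proof}

Let $\cK$ be a nonempty family of disjoint cores in a subgraph $H$ of $G$, and
let $U$ be the union of their vertex sets.  Two members are {\it close} if no
set of at most $\kappa$ vertices meets all paths in $H$ of length at most $3p$
between them.  A {\it cluster} is a component of the graph on $\cK$ defined by
closeness.  We write $V(\cC)$ for the set of vertices in the cores of a cluster
$\cC$.  The proof of (b) below adapts an argument used to bound admissibility in
sparse graphs (see~\cite{GKRSS}).

\begin{lemma}\label{sep}
{\rm(a)} If $\cC$ is a cluster and $|F'|\le\kappa$, then any two vertices of
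$V(\cC)-F'$ have distance at most $b/2$ in $H-F'$.

{\rm(b)} For some cluster $\cC$, a set $F$ of at most $q/2$ vertices meets every
path in $H$ of length at most $3p$ from $V(\cC)$ to $U-V(\cC)$.
\end{lemma}
\begin{proof}
Let $M=3000m$.  In a family of at most $M$ cores that is connected under
closeness, any two vertices outside $F'$ have distance at most $4pM\le b/2$ in
$H-F'$.  If such a family had $M$ members, then we could greedily join all pairs
of them by disjoint paths of length at most $b$, since only $O(1)$ vertices are
used.  This would be a web with density $(M-1)/2$, contradicting
Lemma~\ref{web}.  Hence every cluster has fewer than $M$ cores, and (a) holds.

Let $n$ be the number of clusters.  A {\it link} is a path in $H$ of length at
most $6p$ with ends in different clusters and no internal vertex in $U$.  Let
$\cP$ be a maximal family of disjoint links, with at most one joining any two
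clusters, and let $Z$ be the set of their vertices.  These links form a web on
$\cK$, so $|\cP|<\Delta n/4$, where $\Delta=4000mM$.  Thus $|Z|=O(n)$, and at
least half of the clusters meet at most $\Delta$ members of $\cP$.  Among these
clusters choose a set $I$, no two joined by a member of $\cP$, with
$|I|\ge n/(2\Delta+2)$.

For $\cC\in I$, a {\it spoke} is a path in $H$ of length at most $3p$ from
$V(\cC)-Z$ to $Z-V(\cC)$ with no internal vertex in $U\cup Z$.  Let $\cS_\cC$ be
a maximal family of disjoint spokes of $\cC$.  Spokes of different members of
$I$ can meet only in $Z$, since otherwise they contain a link that could be
added to $\cP$.  Each cluster in $I$ has at most $\Delta$ vertices in $Z$.
Hence the chosen spokes form a web whose nodes are the cores of the clusters in
$I$ and the vertices of $Z$.  It has $O(n)$ nodes and therefore $O(n)$ edges.
Thus $|\cS_\cC|=O(1)$ for some $\cC\in I$.

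Put into $F$ the set $Z\cap V(\cC)$ and all vertices of $\cS_\cC$.  For each
core in $\cC$ and each core in a cluster joined to $\cC$ by $\cP$, add at most
$\kappa$ vertices meeting all paths of length at most $3p$ between the two.  Now
$|F|\le O(1)+\Delta M^2\kappa\le q/2$.  If (b) fails for $\cC$ and $F$, then
take a shortest offending path; it has no internal vertex in $U$ and starts
outside $Z$.  If it meets $Z$, then an initial segment could be added to
$\cS_\cC$.  Otherwise it is a link avoiding $Z$, so it ends in a cluster already
joined to $\cC$ by $\cP$, and then it meets $F$.
\end{proof}

\begin{lemma}\label{local}
Let $H$ be a nonempty subgraph of $G$ with minimum degree at least $0.9\ell$.
If every vertex of $H$ lies in a strong core contained in $H$, then $G$ has a
near-clique.
\end{lemma}
\begin{proof}
Let $\cK$ be a maximal family of disjoint cores in $H$, each with at most
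$\ell/100$ vertices.  By maximality, every strong core in $H$ has more than $q$
vertices in $U$.  Hence, after any $q$ or fewer vertices are deleted from $H$,
every remaining vertex is within distance $p$ of $U$.

Take $\cC$ and $F$ from Lemma~\ref{sep}(b), and let $W$ be the set of vertices
within distance $p$ of $V(\cC)$ in $H-F$.  In $H-F$, no vertex in $W$ or
adjacent to $W$ is within distance $p$ of $U-V(\cC)$.  Hence all neighbors of
$W$ lie in $W\cup F$, and $H[W]$ has minimum degree at least $0.89\ell$.  Also,
if $|F'|\le\kappa$, then every vertex of $W-F'$ is within distance $p$ of
$V(\cC)$ in $H-F-F'$.  By Lemma~\ref{sep}(a),
\begin{equation}\label{join}
\text{if $|F'|\le\kappa$, then any two vertices of $(W\cup V(\cC))-F'$ are
within distance $b$ in $H-F'$.}
\end{equation}

Fix $K\in\cC$, an edge $xy$ of $K$, and a short odd cycle $C$ through $xy$.
Call a path {\it closable} if it runs from $y$ to another vertex $x'$ of $K$,
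meets $C$ only at $y$, has at most $q/2$ vertices in $K$, and has length in
$[\ell-h,\ell-h/2]$.  There is no closable path.  Indeed, we could extend one
from $y$ to $x$ with either parity, using $xy$ or the rest of $C$, and then
complete an $\ell$-cycle by an $x,x'$-path in $K$ with length in $[h/2-g,h]$.

Let $a=\lfloor\kappa/4\rfloor$, $N_0=\lceil5/\eta\rceil$, and $N=(4b+1)N_0$.  We
claim that $H[W]-V(K)-V(C)$ does not have $N$ disjoint paths of length $a$.
Suppose that it does, and assign distinct vertices of $K-V(C)$ to their $2N$
ends.  Using~\eqref{join}, extend each end in turn to its assigned vertex by at
most $b$ edges.  In doing so, avoid $C$, the earlier extensions, the other ends
and assigned vertices, and the rest of the path being extended.  This excludes
at most $a+g+O(1)\le\kappa$ vertices.

The extensions of one path meet at most $2b$ of the other original paths.  Hence
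the intersection graph of the extended paths is $4b$-degenerate, and $N_0$ of
them are disjoint.  Starting from $y$, string these together by paths of length
at most $p$ in $K$, avoiding $C-y$ and the $O(1)$ other vertices of $K$ in use.
Each stage ends in $K$ and adds between $a$ and $a+2b+p\le h/2$ edges.  Since
$N_0a\ge\ell$, some stage gives a closable path.  This proves the claim.

Next we find a subgraph $H_0$ of $H[W]$ with $O(\ell)$ vertices and minimum
degree at least $0.87\ell$.  By the claim, $W$ splits into sets $Y$ and $Z$ such
that $1\le|Z|=O(\ell)$ and $H[Y]$ has no path of length $a$.  If
$|Y|\le200|Z|$, then let $H_0=H[W]$.  Otherwise, note that $H[Y]$ has density at
most $a$.  At least half of the vertices of $Y$ thus have at most $4a$ neighbors
in $Y$, and hence at least $0.88\ell$ in $Z$.  Any $100|Z|$ of these vertices,
together with $Z$, induce density at least $0.87\ell$.  This yields $H_0$.

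The graph $H_1=H_0-V(K)-V(C)$ has $O(\ell)$ vertices and minimum degree at least
$0.85\ell$.  Random sampling gives disjoint sets $D,D'\subseteq V(H_1)$ of size
$O(\log\ell)$ such that every vertex of $H_1$ has a neighbor in each.  Fix
$x'\in V(K)-V(C)$.  By~\eqref{join}, join $y$ to each vertex of $D$ by a path of
length at most $b$ avoiding $C-y$, $D'$, and $x'$; let $T$ be the union of these
paths.  Similarly join $x'$ to each vertex of $D'$, avoiding $C$ and $T$, and
let $T'$ be the union.  Both unions have $O(\log\ell)$ vertices, so
$H_1-V(T)-V(T')$ has minimum degree at least $0.8\ell$.

If a component of this graph has at least $\ell$ vertices, then by Dirac's
Theorem it has a path of length $\ell-h$.  Extending one end through $T$ to $y$
and the other through $T'$ to $x'$ adds at most $2b+2$ edges and gives a
closable path.  Hence every component has fewer than $\ell$ vertices, and its
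vertex set is a near-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Take $R$ and $X$ from Lemma~\ref{partition}, so that $G[X]$ is covered.  Delete
the vertices of $G[X]$ one at a time.  A vertex with degree less than $0.9\ell$
in the remaining graph may be moved to a set $X_1$.  A vertex in no strong core
of the remaining graph may be moved to a set $X_2$.  By Lemma~\ref{local}, all
vertices are moved.  Greedy coloring in reverse order gives
$\chi(G[X_1])\le0.9\ell+1$.  The graph $G[X_2]$ contains no strong core, so
$\chi(G[X_2])<\ell/100$ by Lemma~\ref{core}.  Therefore
$\chi(G)\le800\lambda+0.91\ell+1\le0.95\ell$.
\end{proof}

\section{Exact Coloring}\label{exact}

We keep the notation of Section~\ref{approx}, with $G$ tame.  If $S$ is a subset
of a near-clique and $|S|\ge0.4\ell$, then $G[S]$ has minimum degree at least
$|S|-0.2\ell+1\ge|S|/2+1$.  By Williamson's Theorem,
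\begin{equation}\label{pan}
\text{any two vertices of $S$ are joined in $G[S]$ by paths of all lengths from
$2$ to $|S|-1$.}
\end{equation}

\begin{lemma}\label{share}
Distinct maximal near-cliques $Q$ and $Q'$ share at most one vertex.
\end{lemma}
\begin{proof}
The set $Q\cup Q'$ induces minimum degree at least $0.8\ell$, so maximality
gives $|Q\cup Q'|\ge\ell$.  If $|Q\cup Q'|\le1.5\ell$, then Williamson's Theorem
yields an $\ell$-cycle.  Hence $|Q-Q'|>0.5\ell$.  If $x$ and $y$ are distinct
common vertices, then apply~\eqref{pan} to $Q'$ and to $(Q-Q')\cup\{x,y\}$.  The
resulting $x,y$-paths form cycles of all lengths from $4$ to $|Q\cup Q'|$,
including $\ell$.
\end{proof}

\begin{lemma}\label{order}
The maximal near-cliques can be ordered as $Q_1,\ldots,Q_n$ so that, for each
$i$, some set $F_i$ of at most $q/2$ vertices meets every path of length at most
$3$ (possibly $0$) from $Q_i$ to $Q_1\cup\cdots\cup Q_{i-1}$.
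\end{lemma}
\begin{proof}
It suffices to show that every nonempty family $\cQ$ of maximal near-cliques has
a member that can be put last.  Go through the members $Q$ of $\cQ$ in turn,
and whenever possible choose a set $S_Q\subseteq Q$ of size
$\lceil0.6\ell\rceil$ disjoint from the sets already chosen.  Let $U$ be the
union of the chosen sets.  Every member of $\cQ$ has at least $0.2\ell$ vertices
in $U$.

By~\eqref{pan}, each chosen set induces a core, with all labels $0$; its edges
lie on triangles.  No two of these cores are close in $G$, since two disjoint
paths of length at most $3p$ between them would extend to an $\ell$-cycle
by~\eqref{pan}.  By Lemma~\ref{sep}(b), for some $Q$ a set $F$ of at most $q/2$
vertices meets all paths of length at most $3p$ from $S_Q$ to $U-S_Q$.

Suppose that $G-F$ has a path of length at most $3$ from $Q$ to another member
$Q'$ of $\cQ$.  By Lemma~\ref{share}, $Q'-F$ has a vertex in $U-S_Q$.  Both
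$G[Q-F]$ and $G[Q'-F]$ have diameter at most $2$.  Hence $G-F$ has a path of
length at most $7$ from $S_Q$ to $U-S_Q$, a contradiction.
\end{proof}

We now delete part of each near-clique, color the rest of the graph, and restore
the deleted vertices.  Conflicts are repaired with a spare color, as in
Albertson's theorem on extending precolorings~\cite{Alb}.

\begin{proof}[Proof of Theorem~\ref{main}]
We show that a tame graph $G$ is $(\ell-1)$-colorable.  This proves the theorem
for large $\ell$.  Reducing $c$ so that $2^{c\ell}<2$ for the remaining values
of $\ell$ then proves it for all $\ell\ge3$.

Take $Q_i$ and $F_i$ from Lemma~\ref{order}.  An {\it ear} of $Q_i$ is a path of
length $2$ or $3$ that meets $Q_i$ exactly in its ends.  Fix a maximal family of
disjoint ears of $Q_i$, and let $Q_i^+$ consist of $Q_i$ and their internal
vertices.  We claim that $|Q_i^+|\le\ell-1$.

Otherwise, let $j=\ell-|Q_i|$, so $1\le j\le0.2\ell$.  Some $e\le j$ of the ears
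together have $j$ or $j+1$ internal vertices.  In the latter case, delete from
$G[Q_i]$ one vertex that is on none of these ears.  Make the ends of each of the
$e$ ears adjacent.  The resulting graph has minimum degree at least
$0.8\ell-1\ge(|Q_i|+e)/2$, so by P\'osa's Theorem it has a spanning cycle
through these $e$ edges.  Replacing the edges with the ears gives an
$\ell$-cycle in $G$.  This proves the claim.

The chosen ears of $Q_i$ thus have fewer than $0.4\ell$ ends.  Let $Q_i^\circ$
be the rest of $Q_i$.  By maximality, each vertex outside $Q_i^+$ has at most
one neighbor in $Q_i^\circ$.  Let $T_i$ be the set of vertices in
$Q_i^\circ-F_i$ with no neighbor in $F_i-Q_i^+$.  Now
$|Q_i-T_i|\le0.4\ell+2|F_i|<0.8\ell$.  The sets $T_i$ are disjoint, since
$Q_i-F_i$ misses all earlier near-cliques.

Every near-clique lies in some $Q_i$, so $G-\bigcup T_i$ has no near-clique.  By
Theorem~\ref{stab}, we can color it with $\lfloor0.95\ell\rfloor$ of our
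$\ell-1$ colors.  Call the other colors {\it spare}; there are more than $q$ of
them.  In step $i$ we choose a spare color $\sigma_i$ and extend the coloring to
$T_i$, changing the colors of some other vertices to $\sigma_i$.  We keep the
coloring proper and maintain the following property: at the start of step $i$,
each vertex with a spare color $\alpha$ either lies in $T_j$ for some $j<i$ or
has a neighbor in $T_j$ for some $j<i$ with $\sigma_j=\alpha$.

Choose $\sigma_i$ different from all colors now on $F_i$, and different from
$\sigma_j$ for every $j<i$ such that $T_j$ meets $F_i$.  This excludes at most
$2|F_i|\le q$ colors.  Call a vertex $w$ {\it exposed} if it lies outside
$Q_i^+$ and has a neighbor $v$ in $T_i$.  The neighbor $v$ is unique, and
neither $v$ nor $w$ is in $F_i$.

No vertex $z$ equal or adjacent to an exposed vertex $w$ now has color
$\sigma_i$.  Indeed, such a vertex $z$ would lie outside $F_i$.  For some $j<i$,
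it would lie in $T_j$, or it would have a neighbor in $T_j$ with
$\sigma_j=\sigma_i$ and hence $T_j\cap F_i=\emptyset$.  Either way $G-F_i$ would
have a path of length at most $3$ from $Q_i$ to $Q_j$.

Color the vertices of $T_i$ one at a time, giving each a color absent from its
neighbors in $Q_i^+$.  This is possible because there are at most $\ell-2$ such
neighbors.  Then change to $\sigma_i$ the color of each exposed vertex that has
the same color as its neighbor in $T_i$.  By the previous paragraph, that shared
color was not $\sigma_i$, and the only possible conflict is between two
recolored vertices $w$ and $w'$.  Let $v$ and $v'$ be their neighbors in $T_i$.
If $v=v'$, then $w$ and $w'$ had the same color before and so are not adjacent.
If $v\ne v'$, then an edge $ww'$ would complete an ear $v,w,w',v'$ disjoint from
the chosen ears, contradicting maximality.

The coloring is therefore proper, and the stated property persists.  After step
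$n$ we have a proper $(\ell-1)$-coloring of $G$.
\end{proof}

The conclusion of Theorem~\ref{main} fails for chromatic number $\ell-1$ even
when $K_{\ell-1}$ is excluded.  For $\ell\ge4$, take a cycle of length
$\lceil\ell/2\rceil+1$, and replace every edge $uv$ but one with a copy of
$K_{\ell-1}-uv$.  A proper $(\ell-2)$-coloring would give all the original
vertices the same color, so the graph needs $\ell-1$ colors.  Each of its cycles
either lies in one copy or has length greater than $\ell$, and there are fewer
than $\ell^2$ vertices.  Thus the exponentially long run of cycle lengths is
forced only when the chromatic number reaches $\ell$.

\end{document}
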